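\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hp}{(\mathbf{H_{poly}})}
\newcommand{\He}{(\mathbf{H_{ell}})}
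\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title{Turbulent diffusion in Gaussian flows with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}
\maketitle

\begin{abstract}
We consider a particle carried by a stationary Gaussian velocity field on $\R\times\R^d$, with or without molecular diffusion. We prove a law of large numbers and an invariance principle with non-degenerate diffusivity when the field is regular in space and the kernel $a$ of its moving average representation satisfies $\int|t|^{1+\eps}|a(t)|^2dt<\infty$ for some $\eps>0$. Without molecular diffusion, we also require a polynomial lower bound on the frequency spectrum of some Fourier modes. The field need not be small, Markovian or incompressible, and the statement is false for $\eps=0$. For completely monotone time correlations, which include Ornstein--Uhlenbeck flows without spectral gap, every decay $t^{-\rho}$ with $\rho>1$ is covered. These are exactly the powers for which the Taylor--Kubo integral converges. The proof adapts the coalescent coupling of Hairer and Varvenne to the environment seen from the particle.
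\end{abstract}

\textit{Keywords:} Passive tracer; Taylor diffusion; Stationary Gaussian field; Moving average; Coalescent coupling; Invariance principle.

\section{Introduction}

The dispersion of a particle by a random flow is a basic problem of statistical fluid mechanics. The standard model is
\begin{equation}\label{eq:tracer}
dX_t=V(t,X_t)\,dt+\sqrt{2\kappa}\,dw_t,\qquad X_0=0,
\end{equation}
where $V:\R\times\R^d\to\R^d$ is a centered stationary Gaussian field, $w$ is an independent Brownian motion and $\kappa\geqslant0$. Since Taylor \cite{Tay}, one expects that a flow which forgets its past makes the particle diffuse, even if $\kappa=0$. In terms of the covariance $\cR(t,x)=\E[V(t,x)V(0,0)^T]$, the expected sufficient condition is the convergence of the Taylor--Kubo integral $\int_0^\infty\cR(t,0)dt$ \cite{Kubo}. The problem is to prove this prediction for a field of order one. The difficulty is that the assumption concerns the field at a fixed point, whereas the motion depends on the field at $X_t$, a point which is correlated with its whole past.

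For incompressible flows with $\kappa=0$, Komorowski and Papanicolaou \cite{KP} proved the invariance principle when the correlations vanish after a finite time. Markovian flows with a spectral gap were treated by Carmona and Xu \cite{CX}, Fannjiang and Komorowski \cite{FK99} and Koralov \cite{Kor}. Chojecki \cite{Cho} extended this to completely monotone correlations with exponential decay. Slower decay has been reached for incompressible flows with $\kappa>0$, using a stationary stream matrix \cite{LOY} or a sector condition for an Ornstein--Uhlenbeck field \cite{KO03} (see also \cite{HTV,KLO}). It has also been studied in the limit of weak fields \cite{FK00}. For compressible flows, no invariant law of the environment seen from the particle is known in advance, and results such as \cite{KK,KPS} rest on a finite dependence range or on a Markov structure. The same obstacle appears for random walks in dynamic random environments, where polynomial mixing has been handled under uniform coupling assumptions \cite{RV}, or in dimension one with a large exponent \cite{BHT}. To our knowledge, the range of powers predicted by the Taylor--Kubo criterion has remained open for non-Markovian flows with $\kappa=0$, and for compressible flows with any $\kappa$.

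In this paper we reach this range, under the two assumptions of Subsection \ref{sub:thm}. Our starting point is the coupling method introduced by Hairer \cite{Hai} for equations driven by fractional Brownian motion, in the form that Varvenne \cite{Var} gave it for recursions driven by a Gaussian moving average. There, two solutions are made to coalesce by repeated trials. A trial starts from an admissible past, sticks the solutions together, and then keeps them together against the memory of the noise. The corrections are produced by inverting the moving average operator, and their cost is an $\ell^2$ norm. We apply this idea to the environment seen from the particle. The square of the cost of erasing the memory across a given time is of order $\int|t|\,|a(t)|^2dt$, which explains our assumption.

Close to the threshold, such a trial may fail very late, and the resulting bound on the coupling time is too weak for a central limit theorem. We therefore proceed in two stages. First, we remove the long-range part of the memory around a short time window. This changes the probabilities of events, even polynomially rare ones, by a factor close to $1$. Then we run independent-looking trials inside the window, each of which succeeds with a probability that does not depend on the range that was kept. The invariance principle follows by a dyadic recursion of the kind used by Ibragimov \cite{Ibr} for mixing sequences. Non-degeneracy comes from a slow translation of the noise, in the spirit of Mermin and Wagner \cite{MW}.

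Section \ref{sec:setting} contains the assumptions, the main result (Theorem \ref{thm:main}) and examples. The plan of the proof is given at the end of that section.

\section{Setting and main results}\label{sec:setting}

\subsection{Notations}

We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, $\|\cdot\|_q$ for the norm of $L^q(\PP)$, and $\|\mu-\mu'\|_{TV}=\sup_A|\mu(A)-\mu'(A)|$. Constants $c,C>0$ may change from line to line. The symbol $N^{o(1)}$ (resp. $N^{-\infty}$) denotes a quantity bounded by $C_\vartheta N^{\vartheta}$ (resp. $C_\vartheta N^{-\vartheta}$) for every $\vartheta>0$. Set
\[L(x)=(\log(e+|x|))^{2/3},\qquad\Psi(r)=\exp(r^{4/3}).\]
These functions are chosen so that, for all $c,C>0$,
\begin{equation}\label{eq:LPsi}
\sum_{x\in\Z^d}e^{-cL(x)^2}<\infty\qquad\text{and}\qquad\Psi(CL(N))=N^{o(1)}.
\end{equation}
Let $E$ be the separable Banach space of $\mathcal C^3$ vector fields $v$ on $\R^d$ such that $\max_{p\leqslant3}|\nabla^pv(x)|/L(x)$ tends to $0$ at infinity, normed by the supremum of this ratio. Let $\BB=L^2([0,1];E)$, with norm $\|\cdot\|$. The translations $\tau_xv=v(\cdot,x+\cdot)$ satisfy
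\begin{equation}\label{eq:tau}
\|\tau_xv\|\leqslant2L(x)\|v\|.
\end{equation}
A \emph{Gaussian slab} is a centered measurable Gaussian field $G$ on $[0,1]\times\R^d$ whose law is invariant under every $\tau_x$ and such that
\[[G]^2:=\int_0^1\sum_{p\leqslant\lfloor d/2\rfloor+4}\E|\nabla^pG(t,0)|^2\,dt<\infty.\]
Note that $[\,\cdot\,]^2$ is additive over independent slabs.

\begin{lem}\label{lem:gauss}
A Gaussian slab $G$ has a version in $\BB$. If $[G]>0$, the following bounds hold uniformly in $G$.
\begin{itemize}
\item[(i)] $\PP(\|G\|>r[G])\leqslant2e^{-cr^2}$ for $r>0$.
\item[(ii)] $\PP\big(\exists x:\ \|\tau_xG\|>M[G](L(x)+h)\big)\leqslant Ce^{-cM^2(1+h^2)}$ for $M\geqslant1$ and $h\geqslant0$.
\item[(iii)] For all $\vartheta,C_1>0$, $\ \sup_x(1+|x|)^{-\vartheta}\Psi(C_1\|\tau_xG\|/[G])$ is bounded in every $L^q$, $q<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\varsigma(t)^2$ be the integrand in $[G]^2$. By the Sobolev embedding and Fernique's theorem, the $\mathcal C^3$ norm of $G(t,\cdot)$ on a unit cube exceeds $r\varsigma(t)$ with probability at most $2e^{-cr^2}$. Summing over cubes with \eqref{eq:LPsi}, we get $G(t,\cdot)\in E$ and $\E\|G(t,\cdot)\|_E^2\leqslant C\varsigma(t)^2$. Hence $\E\|G\|^2\leqslant C[G]^2$, and Fernique's theorem gives (i). By \eqref{eq:tau}, it suffices to consider $x\in\Z^d$ in (ii) and (iii). Then (ii) is a union bound. For (iii), take $q>d/\vartheta$ and bound the $q$-th power of the supremum by the sum over $x$.
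\end{proof}

\subsection{Moving average representation of the flow}

Let $\sigma$ be a finite symmetric measure on $\R^d$. Let $a(t,k)$ be a complex matrix with $d$ rows and finitely or countably many columns, square integrable for $dt\,\sigma(dk)$, with $a(t,-k)=\overline{a(t,k)}$. We consider
\begin{equation}\label{eq:MA}
V(t,x)=\int_\R\int_{\R^d}e^{ik\cdot x}a(t-s,k)\,W(ds,dk),
\end{equation}
where $W$ is a vector of independent white noises of intensity $ds\,\sigma(dk)$, with the Hermitian symmetry in $k$ that makes $V$ real. The kernel is not assumed to be causal. If $\hat a(\omega,k)$ is its unitary Fourier transform in time and $F=\hat a\hat a^*$, then
\[\cR(t,x)=\iint e^{i(\omega t+k\cdot x)}F(\omega,k)\,d\omega\,\sigma(dk).\]
Conversely, every centered Gaussian field with such a covariance has the form \eqref{eq:MA}, with $\hat a=F^{1/2}$.

\subsection{Assumptions and general theorem}\label{sub:thm}

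\textbf{Hypothesis} $\Hp$: There exists $\eps\in(0,1)$ such that
\[\iint(1+|t|)^{1+\eps}(1+|k|)^{d+10}\,|a(t,k)|^2\,dt\,\sigma(dk)<\infty.\]

\textbf{Hypothesis} $\He$: Either $\kappa>0$, or there exist a bounded symmetric Borel set $\cO\subset\R^d$, orthogonal projections $\Pi(k)$, a constant $c>0$ and an integer $m\geqslant1$ such that $\int_\cO\Pi\,d\sigma$ is invertible and
\[F(\omega,k)=\Pi(k)F(\omega,k)\Pi(k)\geqslant c\,(1+\omega^2)^{-m}\,\Pi(k)\qquad\text{on }\R\times\cO.\]

For an incompressible flow, one typically has $\Pi(k)=I-kk^T/|k|^2$. By $\Hp$ and Lemma \ref{lem:gauss}, $V$ belongs to $\BB$ on each unit time interval, so that \eqref{eq:tracer} has a unique global solution. All statements below refer to the joint law of $(V,w)$.

\begin{thm}\label{thm:main}
Assume $\Hp$ and $\He$. There exist $\bar v\in\R^d$, a symmetric matrix $\mathbf D$ and $\delta_0>0$ with the following properties.
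\begin{itemize}
\item[(i)] As $t\to\infty$, $X_t/t\to\bar v$ almost surely, and
\[\E X_t=\bar vt+O(t^{1/2-\delta_0}),\qquad\Cov(X_t)=\mathbf Dt+O(t^{1-\delta_0}),\qquad\E|X_t-\bar vt|^4=O(t^2).\]
\item[(ii)] As $T\to\infty$, the process $\big(T^{-1/2}(X_{Tt}-\bar vTt)\big)_{t\in[0,1]}$ converges in law, for the uniform topology, to a Brownian motion with covariance $\mathbf D$.
\item[(iii)] $\mathbf D$ is positive definite.
\end{itemize}
\end{thm}

\begin{rem}
$\rhd$ The theorem is false for $\eps=0$. Take $\kappa>0$, $\sigma$ the Dirac mass at $0$, and $a(t)=a_0(t)I$ with $a_0(t)=\one_{t>0}/((t+2)\log(t+2))$. Then $\int(1+|t|)a_0^2<\infty$. But $X_t$ is Gaussian, and the variance of each coordinate is at least $\frac t2(\int_0^{t/2}a_0)^2$, which is not $O(t)$.\\
$\rhd$ If $\sigma$ has compact support, $\Hp$ holds as soon as $|a(t,k)|\leqslant C(1+|t|)^{-\rho}$ with $\rho>1$. No decorrelation in space is needed. We have not optimized the exponent $d+10$.\\
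$\rhd$ If $\cR(t,-x)=\cR(t,x)$, then $X$ and $-X$ have the same law and $\bar v=0$.\\
$\rhd$ When $\kappa=0$, $\He$ is a real restriction. It excludes fields that are analytic in time, such as those with time correlation $e^{-t^2}$, and some of the finitely dependent fields of \cite{KP}. For these fields our result applies only if $\kappa>0$.
\end{rem}

\subsection{Completely monotone case: from Markovian flows to power-law memory}

In the following class, the assumptions can be read directly on the covariance.

\begin{cor}\label{cor:cm}
Let $\cR(t,x)=\int e^{ik\cdot x}r_k(|t|)\Gamma(k)\,\sigma(dk)$, where $\sigma$ has compact support, $\Gamma(k)=\overline{\Gamma(-k)}$ is nonnegative Hermitian, and $r_k=r_{-k}$ is the Laplace transform of a probability measure $\pi_k$ on $(0,\infty)$. Assume that $\cR(0,0)$ is invertible and that
\[\tr\cR(t,0)=O(t^{-\rho})\quad\text{for some }\rho>1.\]
Then the conclusions of Theorem \ref{thm:main} hold for every $\kappa\geqslant0$.
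\end{cor}

\begin{proof}
Let $\mu_k$ be the quantile function of $\pi_k$. Take $a(t,k)=\one_{t>0}\sqrt{2\mu_k}\,e^{-\mu_kt}\,\Gamma(k)^{1/2}$, expanded in a real orthonormal basis of $L^2(0,1)$. For $\eps<\rho-1$,
\[\iint|t|^{1+\eps}|a|^2\,dt\,d\sigma=C\iint\mu^{-1-\eps}\pi_k(d\mu)\tr\Gamma(k)\,\sigma(dk)=C'\int_0^\infty t^\eps\tr\cR(t,0)\,dt<\infty.\]
Let $\Pi(k)$ project on the range of $\Gamma(k)$. Then
\[F(\omega,k)=\frac1\pi\int\frac{\mu\,\pi_k(d\mu)}{\mu^2+\omega^2}\,\Gamma(k)\geqslant\frac{c(k)}{1+\omega^2}\,\Pi(k)\]
with $c(k)=c(-k)>0$. Since $\int\Gamma\,d\sigma$ is invertible, so is $\int\Pi\,d\sigma$. Thus $\He$ holds with $\cO=\{k\in\operatorname{supp}\sigma:c(k)\geqslant c\}$ for $c$ small.
\end{proof}

Let us give three examples.
\begin{itemize}
\item[$\bullet$] The non-Markovian flows with $r_k(t)=(1+t)^{-\rho}$ are diffusive for every $\rho>1$.
\item[$\bullet$] Consider the Ornstein--Uhlenbeck flows with $r_k(t)=e^{-|k|^{2\beta}t}$, $\beta>0$, and $\sigma(dk)=\one_{|k|\leqslant1}|k|^{2-2\alpha-d}dk$, as in \cite{FK00,KO02}. Let $\Gamma$ be any convex combination of the solenoidal and potential projections ($d\geqslant2$). Here $\rho=(1-\alpha)/\beta$, so the motion is diffusive in the whole region $\alpha+\beta<1$. Superdiffusion is proved in \cite{KO02} for incompressible flows in a part of the region $\alpha+\beta>1$.
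\item[$\bullet$] The case $\beta=1$, $\alpha=1-d/2$, $\Gamma=kk^T/|k|^2$ describes a particle sliding on an Edwards--Wilkinson surface with an ultraviolet cutoff (see \cite{Huv} for $d=1$). It is diffusive in every dimension $d\geqslant3$, whatever the amplitude of the field.
\end{itemize}

The rest of the paper proves Theorem \ref{thm:main}. Section \ref{sec:discrete} turns \eqref{eq:tracer} into a discrete-time dynamics. Section \ref{sec:cost} bounds the cost of a change of environment. The coupling is carried out in Section \ref{sec:coupling}, and Section \ref{sec:proof} concludes. Two technical proofs are placed in the appendices.

\section{Reduction to a discrete-time dynamics}\label{sec:discrete}

\subsection{Splitting of the noise}

We first isolate a part of the field which has no memory and can be used to steer the particle.

\begin{propo}\label{prop:split}
One can realize $V=\sum_{j\in\Z}(Y_j+Z_j)$, where all the $Y_j$ and $Z_j$ are independent centered Gaussian fields, homogeneous in space, and the law of $(Y_j,Z_j)(j+\cdot,\cdot)$ does not depend on $j$. Moreover:
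\begin{itemize}
\item[(i)] The restriction $Z_{j,i}$ of $Z_j(i+\cdot,\cdot)$ to $[0,1]\times\R^d$ satisfies
\[[Z_{j,i}]\leqslant\lambda_{i-j},\quad[\tau_yZ_{j,i}-Z_{j,i}]\leqslant\lambda_{i-j}\min(1,|y|),\quad\text{where }\sum_{r\in\Z}(1+|r|)^{1+\eps}\lambda_r^2<\infty.\]
\item[(ii)] $Y_j$ vanishes outside $[j,j+1]\times\R^d$, and $[Y_0]<\infty$.
\item[(iii)] Set $\zeta=(Y_0,\sqrt{2\kappa}\,w|_{[0,1]})$ and, for $v\in\BB$, consider
\begin{equation}\label{eq:onestep}
x_t=\int_0^t(v+Y_0)(s,x_s)\,ds+\sqrt{2\kappa}\,w_t,\qquad t\in[0,1].
\end{equation}
There exist an integer $m$ and a smooth matrix function $K$, bounded with all its derivatives and with $K(0)=I$, for which the following holds. If $\xi\in\mathcal C^\infty([0,1];\R^d)$ and $b\in\mathcal C_c^\infty((0,1);\R^d)$, then adding the field $K(x-\xi_t)b_t$ to $v$ in \eqref{eq:onestep} amounts to a Cameron--Martin shift of $\zeta$ of norm at most $C(1+\|\xi\|_{\mathcal C^m})^m\|b\|_{\mathcal C^m}$.
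\end{itemize}
\end{propo}

The proof is in Appendix \ref{app:split}.

\subsection{The one-step kernel}

We view $\zeta$ as a Gaussian element of $\BB\times\mathcal C([0,1];\R^d)$, whose norm is again written $\|\cdot\|$. Let $\Phi(v,\zeta)=x_1$ be the endpoint of \eqref{eq:onestep}, and let $P_v$ be its law.

\begin{propo}\label{prop:kernel}
\begin{itemize}
\item[(i)] $\sup_{t\leqslant1}|x_t|\leqslant C(1+\|v\|+\|\zeta\|)^2$.
\item[(ii)] Let $v,u\in\BB$ and $y\in\R^d$. For $\theta\in[0,1]$, the variable $\Phi(v+\theta u,\zeta)+\theta y$ has a density $p_\theta$, which can be chosen absolutely continuous in $\theta$. We have $\partial_\theta p_\theta=S_\theta p_\theta$, where $\int S_\theta p_\theta=0$ and, for $q\geqslant2$,
\[\Big(\int|S_\theta|^qp_\theta\Big)^{1/q}\leqslant C_q\Psi(\|v\|+\|u\|)(\|u\|+|y|).\]
In particular, $\int(\sqrt{p_1}-\sqrt{p_0})^2\leqslant C\Psi(\|v\|+\|u\|)^2(\|u\|+|y|)^2$.
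\item[(iii)] For all $M,\vartheta>0$ there exists $c>0$ such that, if $\|v\|,\|v'\|\leqslant M$ and $P_v(A)\geqslant\vartheta$, then $P_{v'}(A)\geqslant c$.
\end{itemize}
\end{propo}

The proof is in Appendix \ref{app:kernel}. Item (iii) will give the hitting step of the coupling, and item (ii) the sticking step.

\subsection{Links}

We call a pair $(j,i)\in\Z^2$ a \emph{link}. It represents the action of the innovation $Z_j$ on the time interval $[i,i+1]$, and its length is $|i-j|$. Let $(\zeta_i)$ be i.i.d. copies of $\zeta$, independent of $(Z_j)$. To a set of links $\cC$ we associate an environment and a walk:
\begin{equation}\label{eq:walk}
Z^\cC_i=\sum_{j:\,(j,i)\in\cC}Z_{j,i},\qquad X^\cC_{i+1}=X^\cC_i+\Phi\big(\tau_{X^\cC_i}Z^\cC_i,\zeta_i\big).
\end{equation}
The solution of \eqref{eq:tracer} at integer times is the walk associated with $\cC=\Z^2$. Indeed, it satisfies \eqref{eq:walk} with $\zeta_i=(\tau_{X_i}Y_i(i+\cdot,\cdot),\sqrt{2\kappa}(w_{i+\cdot}-w_i))$. Since $Y_i$ is homogeneous, this variable has the law of $\zeta$ conditionally on $(Z_j)_{j\in\Z}$ and $\zeta_0,\dots,\zeta_{i-1}$.

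\section{Cost of a change of environment}\label{sec:cost}

\begin{lem}\label{lem:cost}
Let $(G_i,U_i)_{0\leqslant i<3N}$ be Gaussian slabs with $[G_i],[U_i]\leqslant C_0$. Their joint law is arbitrary, but the family is independent of $(\zeta_i)$. For $|y|\leqslant1$ and $\theta\in[0,1]$, set $X_0^\theta=0$ and
\[X^\theta_{i+1}=X^\theta_i+\Phi\big(\tau_{X_i^\theta}(G_i+\theta U_i),\zeta_i\big)+\theta y.\]
For each $q\geqslant2$, the following bounds hold uniformly in these data.
\begin{itemize}
\item[(i)] $\big\|\max_i(1+\|\tau_{X_i^\theta}(G_i+\theta U_i)\|+\|\zeta_i\|)^2\big\|_q\leqslant N^{o(1)}$.
\item[(ii)] For every measurable function $H$ of the path with $0\leqslant H\leqslant1$,
\[\big|(\E H(X^1))^{1/q}-(\E H(X^0))^{1/q}\big|\leqslant N^{o(1)}\Lambda,\qquad\text{where }\Lambda^2=\sum_i[U_i]^2+N|y|^2.\]
\end{itemize}
\end{lem}

By (i) and Proposition \ref{prop:kernel} (i), the largest displacement during a unit time interval is $N^{o(1)}$ in every $L^q$.

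\begin{proof}
(i) The variables $M_i=(1+\|G_i\|+\|U_i\|+\|\zeta_i\|)^2$ are bounded in every $L^q$. Let $X^*=\max_i|X_i^\theta|$. By \eqref{eq:tau}, the $i$-th term in (i) is at most $4M_iL(X^*)^2$. Proposition \ref{prop:kernel} (i) then gives $X^*\leqslant CL(X^*)^2\sum_iM_i$, whence $X^*\leqslant C(\sum_iM_i)^2$. So $\|X^*\|_q\leqslant C_qN^2$ for all $q$, and (i) follows.

(ii) Given the environment, the density of the path $X^\theta$ is a product of densities from Proposition \ref{prop:kernel} (ii). Its logarithmic derivative in $\theta$, evaluated along $X^\theta$, is a sum $\sum_iS_i$ of martingale differences. By Lemma \ref{lem:gauss} (iii), H\"older's inequality and the bound on $X^*$,
\[\|S_i\|_q\leqslant C_q\big\|\Psi(\|\tau_{X_i^\theta}G_i\|+\|\tau_{X_i^\theta}U_i\|)\,(\|\tau_{X_i^\theta}U_i\|+|y|)\big\|_q\leqslant N^{o(1)}([U_i]+|y|).\]
Burkholder's inequality yields $\|\sum_iS_i\|_q\leqslant N^{o(1)}\Lambda$. Thus $\varphi(\theta)=\E H(X^\theta)$ is absolutely continuous, and
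\[|\varphi'(\theta)|=\Big|\E\Big[H(X^\theta)\sum_iS_i\Big]\Big|\leqslant N^{o(1)}\Lambda\,\varphi(\theta)^{1-1/q}.\]
Integrating this inequality gives (ii).
\end{proof}

From now on we fix $\gamma\in(0,1/12]$ and set $\delta=\gamma\eps/8$. Constants may depend on $\gamma$, and $N$ is large.

\begin{dfn}
For two probability measures depending on $N$, we write $\mu\approx\mu'$ if, uniformly over measurable $0\leqslant H\leqslant1$,
\[\mu(H)\leqslant(1+CN^{-\delta})\mu'(H)+N^{-\infty}\quad\text{and}\quad\mu'(H)\leqslant(1+CN^{-\delta})\mu(H)+N^{-\infty}.\]
\end{dfn}

This relation is transitive, and is preserved by taking images and products of two measures. It implies $\|\mu-\mu'\|_{TV}\leqslant CN^{-\delta}$. In Lemma \ref{lem:cost},
\begin{equation}\label{eq:approx}
\Lambda^2\leqslant N^{-\gamma\eps+o(1)}\quad\Longrightarrow\quad\mathcal L(X^0)\approx\mathcal L(X^1).
\end{equation}
Indeed, if $\varphi_0,\varphi_1$ are the two expectations, in either order, then $\varphi_1^{1/q}\leqslant\varphi_0^{1/q}+N^{-3\delta}$ for $N\geqslant N_q$. If $\varphi_0^{1/q}\geqslant N^{-\delta}$, we get $\varphi_1\leqslant(1+N^{-2\delta})^q\varphi_0\leqslant(1+N^{-\delta})\varphi_0$. Otherwise $\varphi_1\leqslant(2N^{-\delta})^q$, and $q$ is arbitrary.

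\section{Coupling procedure}\label{sec:coupling}

Set
\[R=\lceil N^\gamma\rceil,\qquad J=\lceil(\log N)^2\rceil,\qquad\ell=13RJ.\]
Here $R$ is the range of the memory that we keep, $J$ is the number of trials and $\ell$ is their total duration. This section proves the following decoupling property.

\begin{propo}\label{prop:dec}
Let $\tilde X$ be an independent copy of $X$. Uniformly in $0\leqslant n\leqslant N$,
\[\mathcal L\Big((X_i)_{i\leqslant n},\,(X_{n+\ell+i}-X_{n+\ell})_{i\leqslant N}\Big)\approx\mathcal L\Big((X_i)_{i\leqslant n},\,(\tilde X_{\ell+i}-\tilde X_\ell)_{i\leqslant N}\Big).\]
\end{propo}

\subsection{Scheme of coupling}

Let $\cC$ be the set of all links except those with
\[|i-j|>R,\qquad\min(i,j)\leqslant n+\ell,\qquad\max(i,j)\geqslant n.\]
At most $\ell+|r|+1$ links with $i-j=r$ are removed. The cost of this removal in Lemma \ref{lem:cost} is therefore
\begin{equation}\label{eq:removal}
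\Lambda^2\leqslant\sum_{|r|>R}(\ell+|r|+1)\lambda_r^2\leqslant CJR^{-\eps}\leqslant N^{-\gamma\eps+o(1)}.
\end{equation}
Consider the walk $X^\cC$ started from the origin, either at time $0$ or at time $n$. For $n\leqslant s\leqslant n+\ell$, set
\[\cG_s=\sigma(Z_j,\ j\leqslant s+R;\ \zeta_i,\ i<s),\qquad\eta_s=(\tau_{X_s^\cC}Z_j)_{|j-s|\leqslant R}.\]
By the choice of $\cC$, the path up to time $s$ is $\cG_s$-measurable, and later steps use no $Z_j$ with $j<s-R$. By homogeneity, $(\tau_{X_s^\cC}Z_j)_{j>s+R}$ is independent of $\cG_s$ and has the law of $(Z_j)_{j>s+R}$. Hence $(\eta_s)$ is a $(\cG_s)$-Markov chain on a Polish space, and the conditional law of $(X^\cC_{s+i}-X^\cC_s)_{i\geqslant0}$ given $\cG_s$ is a function of $\eta_s$. These kernels are the same for the two starting times.

A trial occupies an interval $[s,s']\subset[n,n+\ell]$ with $s'=s+13R$. After a waiting period, we try to cut the memory at time $s_*=s+12R$. Let $\cD\subset\cC$ be the set of links of length at most $R$ such that
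\begin{equation}\label{eq:D}
j<s_*\leqslant i,\qquad\text{or}\qquad i<s_*\ \text{ and }\ s_*-i>2(s_*-j).
\end{equation}
They all have $i\in I:=[s_*-2R,s_*+R)$. We write
\[G_i=Z_i^{\cC\setminus\cD},\qquad U_i=Z_i^\cD,\qquad X'=X^{\cC\setminus\cD}.\]
The walk $X'$ coincides with $X^\cC$ up to time $s$, and has two further properties.

\begin{itemize}
\item[(a)] No link of $\cC\setminus\cD$ has $j<s_*\leqslant i$ or $i<s_*\leqslant j$. So the final state $\eta'_{s'}=(\tau_{X'_{s'}}Z_j)_{|j-s'|\leqslant R}$ is a function of $(\tau_{X'_{s_*}}Z_j,\zeta_j)_{j\geqslant s_*}$. It is independent of $\cG_s$, and its law $\nu_s$ does not depend on the starting time.
\item[(b)] For $0\leqslant h\leqslant6R$, the innovations $(Z_j)_{j\geqslant s_*-h}$ are independent of $(\cG_s,X'_{s_*-2h})$. Indeed, a link with $j\geqslant s_*-h$ and $i<s_*-2h$ either is outside $\cC$ or satisfies the second condition in \eqref{eq:D}.
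\end{itemize}

We shall prove that the conditional law of $\eta_{s'}$ dominates a fixed multiple of most of $\nu_s$. For this, we need to control the environment along $X'$ uniformly in $R$.

\subsection{Admissibility condition}

Let $r_i=|i-s_*|+1$.

\begin{dfn}
Let $M_1>0$ and $i\in I$. Given the environment, a path $(x_i)_{s\leqslant i\leqslant s'}$ is \emph{admissible at time $i$} if
\[\|\tau_{x_i}G_i\|\leqslant M_1L(r_i)\qquad\text{and}\qquad\|\tau_{x_i}U_i\|\leqslant M_1\,r_i^{-(1+\eps)/2}L(r_i).\]
We denote by $\cA$ the set of paths that are admissible at every $i\in I$.
\end{dfn}

Let $\Omega_s$ be the event that all the steps of $X'$ between times $s$ and $s'$ have length at most $R$. By Lemma \ref{lem:cost} (i), $\PP(\Omega_s^c)=N^{-\infty}$.

\begin{lem}\label{lem:adm}
There exists $M_1$, independent of $N$, $n$ and $s$, such that
\[\PP(X'\notin\cA\,|\,\cG_s)\leqslant\tfrac1{20}+\PP(\Omega_s^c\,|\,\cG_s).\]
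\end{lem}

\begin{proof}
Fix $i\in I$ and write $r=r_i\leqslant3R$. The slabs $G_i$ and $U_i$ involve only innovations with $j\geqslant s_*-3R$. Decompose $G_i=\sum_lG_{i,l}$ and $U_i=\sum_lU_{i,l}$ as follows. The index $l=0$ collects the $j\geqslant s_*-2r$, and $l\geqslant1$ collects the $j\in[s_*-2^{l+1}r,s_*-2^lr)$. Only indices with $2^lr\leqslant3R$ occur. Links in a group $l\geqslant1$ have length at least $2^{l-1}r$, and every link $(j,i)\in\cD$ has length at least $r/4$. Hence
\[[G_{i,l}]\leqslant C2^{-l/2},\qquad[U_{i,l}]\leqslant C2^{-l/2}r^{-(1+\eps)/2}.\]
By (b), these two slabs are independent of $(\cG_s,z_{i,l})$, where $z_{i,l}=X'_{s_*-2^{l+2}r}$. We apply Lemma \ref{lem:gauss} (ii) to their translates by $z_{i,l}$, with $h=L(2^lr)$, and sum over $i$ and $l$. For a large constant $M$, the following bounds then hold for all $i\in I$, all $l$ and all $x$, with conditional probability at least $19/20$:
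\[\|\tau_xG\|\leqslant M[G]\big(L(x-z_{i,l})+L(2^lr_i)\big)\ \text{ for }G\in\{G_{i,l},U_{i,l}\},\qquad\|\zeta_i\|\leqslant ML(r_i).\]
Suppose that they hold and that $\Omega_s$ occurs. Set
\[\Theta=1\vee\max_{s\leqslant i<s'}|X'_{i+1}-X'_i|/r_i.\]
Then $|X'_i-z_{i,l}|\leqslant25\,\Theta(2^lr_i)^2$. Summing over $l$, we obtain for $i\in I$
\begin{equation}\label{eq:self}
\|\tau_{X'_i}G_i\|\leqslant CML(\Theta r_i),\qquad\|\tau_{X'_i}U_i\|\leqslant CM\,r_i^{-(1+\eps)/2}L(\Theta r_i).
\end{equation}
By Proposition \ref{prop:kernel} (i), $|X'_{i+1}-X'_i|\leqslant CM^2L(\Theta r_i)^2\leqslant CM^2\sqrt{\Theta r_i}$ for $i\in I$. For the other $i\in[s,s')$, the step is at most $R\leqslant r_i$. Thus $\Theta\leqslant CM^2\sqrt\Theta$, that is $\Theta\leqslant CM^4$. Now \eqref{eq:self} shows that $X'\in\cA$ for a constant $M_1$.
\end{proof}

\subsection{Lower bound for the success probability}

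\begin{lem}\label{lem:success}
There exists $c_0>0$, independent of $N$, $n$ and $s$, such that on the event $\{\PP(\Omega_s^c\,|\,\cG_s)\leqslant1/10\}$, for all Borel sets $A$,
\begin{equation}\label{eq:minor}
\PP(\eta_{s'}\in A\,|\,\cG_s)\geqslant c_0\big(\nu_s(A)-\tfrac14\big).
\end{equation}
\end{lem}

\begin{proof}
Condition on $\cG_s$ and on all the $Z_j$. On $[s,s']$, the walks $X^\cC$ and $X'$ are Markov chains with the same starting point. Denote their laws by $P$ and $Q$, and their transition densities by $p_i$ and $q_i$. We have $p_i=q_i$ for $i\notin I$. Let $r_0$ be a large integer. Let $\hat Q$ be the law of the chain which uses $p_i$ if $i\in I$, $r_i>r_0$ and the path is admissible at time $i$, and which uses $q_i$ otherwise.

\textbf{Sticking step.} At a position which is admissible at time $i$, Proposition \ref{prop:kernel} (ii) and \eqref{eq:LPsi} give
\[1-\int\sqrt{p_iq_i}\leqslant C\Psi(2M_1L(r_i))^2L(r_i)^2r_i^{-1-\eps}\leqslant Cr_i^{-1-\eps/2}.\]
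Integrating the steps one at a time, starting with the last, we get $\int\sqrt{d\hat Q\,dQ}\geqslant1-Cr_0^{-\eps/2}$. We can therefore fix $r_0$, independently of $N$, so that $\|\hat Q-Q\|_{TV}\leqslant1/20$.

\textbf{Hitting step.} There are at most $2r_0$ times with $r_i\leqslant r_0$. At such a time and at an admissible position, both environments have norm at most $2M_1L(r_0)$. Let $c<1$ be given by Proposition \ref{prop:kernel} (iii) with $\vartheta=1/(40r_0)$. The set $\{p_i<cq_i\}$ has $p_i$-measure less than $c$, so its $q_i$-measure is less than $\vartheta$. Hence the density of $P$ is at least $c_0:=c^{2r_0}$ times that of $\hat Q$ on $\cA$, outside a set of $\hat Q$-measure at most $1/20$.

For every set of paths $B$, the two steps give
\[Q(B)\leqslant Q(\cA^c)+\tfrac1{20}+\hat Q(B\cap\cA)\leqslant Q(\cA^c)+\tfrac1{10}+c_0^{-1}P(B).\]
The final state is the same function of the innovations and of the path for both walks. Take for $B$ the set of paths whose final state is in $A$, and average over the innovations. By (a) and Lemma \ref{lem:adm},
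\[\nu_s(A)\leqslant\tfrac1{20}+\tfrac1{10}+\tfrac1{10}+c_0^{-1}\PP(\eta_{s'}\in A\,|\,\cG_s).\qedhere\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:dec}}

Call a state at time $s$ \emph{good} if the law of $\eta_{s'}$ started from it satisfies \eqref{eq:minor} for all $A$. By Lemma \ref{lem:success} and Markov's inequality, $\eta_s$ is good with probability $1-N^{-\infty}$, for both starting times. If $\pi$ and $\pi'$ are the laws issued from two good states, then $\pi(A)+\pi'(A^c)\geqslant c_0/2$ for all $A$. This means that $\|\pi-\pi'\|_{TV}\leqslant1-c_0/2$.

Take two copies of the system, started at times $0$ and $n$ respectively, and independent up to time $n$. During each of the $J$ trials, couple the transitions of their states maximally. Equal states then remain equal. The two states differ at time $n+\ell$ with probability at most
\[(1-c_0/2)^J+2JN^{-\infty}=N^{-\infty}.\]
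If they agree, we give the two walks the same later increments. Given the joint past, the second copy always evolves with its own kernel. It is therefore independent of the path of the first copy up to time $n$.

So, for the set of links $\cC$, the joint law of the path before $n$ and of the increments after $n+\ell$ is within $N^{-\infty}$ in total variation of a product. The first factor is the law of the path before $n$. The second is the law of the increments after $n+\ell$ of the walk started at time $n$. By \eqref{eq:approx} and \eqref{eq:removal}, we may replace $\cC$ by $\Z^2$ in the joint law and in each factor, up to the relation $\approx$. With all links present, the walk started at time $n$ is a time shift of a copy of $X$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $n,n'\leqslant N$, set
\[T=X_n+(X_{n+\ell+n'}-X_{n+\ell}),\qquad\tilde T=X_n+(\tilde X_{\ell+n'}-\tilde X_\ell).\]
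By Proposition \ref{prop:dec}, $\mathcal L(T)\approx\mathcal L(\tilde T)$. The differences $T-X_{n+n'}$ and $\tilde T-X_n-\tilde X_{n'}$ consist of $2\ell$ steps, so they are $O(N^{2\gamma})$ in every $L^q$. Moreover, $T$ and $\tilde T$ are $N^{1+o(1)}$ in every $L^q$, so their moments can be truncated at level $N^3$ with error $N^{-\infty}$. For $q\in\{2,4\}$ and $|z|\leqslant N^2$, it follows that
\begin{equation}\label{eq:mom}
\|X_{n+n'}-z\|_q\leqslant(1+CN^{-\delta})\|X_n+\tilde X_{n'}-z\|_q+CN^{2\gamma}.
\end{equation}
The same argument gives \eqref{eq:mom} with the two variables exchanged, for their projections on a unit vector, and for the pair $X_{n+n'}-X_n$, $\tilde X_{n'}$. We shall also use the following consequence of the maximal coupling of two random variables:
\begin{equation}\label{eq:tv}
|\E\xi-\E\xi'|\leqslant\|\mathcal L(\xi)-\mathcal L(\xi')\|_{TV}^{1/2}\,(\|\xi\|_2+\|\xi'\|_2).
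\end{equation}
Finally, if $0<b<1$ and $|f(n+n')-f(n)-f(n')|\leqslant C(n+n')^b$, then $f(n)=\bar fn+O(n^b)$ for some $\bar f$. Indeed, $\lim_l2^{-l}f(2^ln)$ exists, is additive in $n$, and lies within $O(n^b)$ of $f(n)$.

\medskip
$\rhd$ \textbf{Proof of (i).} Let $\mathbf m_n=\E X_n$ and $\Sigma_q(n)=n^{-1/2}\|X_n-\mathbf m_n\|_q$. Apply \eqref{eq:mom} with $n=\lfloor N/2\rfloor$, $n'=\lceil N/2\rceil$ and $z=\mathbf m_n+\mathbf m_{n'}$. Since $2\gamma\leqslant1/6$,
\[\Sigma_2(N)\leqslant(1+CN^{-\delta})\max(\Sigma_2(n),\Sigma_2(n'))+CN^{-1/3}.\]
The errors are summable over dyadic scales, so $\Sigma_2$ is bounded.

Now take any $n,n'$, with $N=n+n'$ and the same formula for $z$. Applying \eqref{eq:tv} to $T-z$ and $\tilde T-z$, we get
\begin{equation}\label{eq:mean}
|\mathbf m_{n+n'}-\mathbf m_n-\mathbf m_{n'}|\leqslant CN^{(1-\delta)/2}.
\end{equation}
Hence $\mathbf m_n=\bar vn+O(n^{(1-\delta)/2})$ for some $\bar v$. By independence,
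\[\E|X_n+\tilde X_{n'}-z|^4\leqslant n^2\Sigma_4(n)^4+n'^2\Sigma_4(n')^4+CN^2.\]
For the balanced choice of $n,n'$ and $N$ large, \eqref{eq:mom}, \eqref{eq:mean} and $2^{-1/4}<0.9$ give
\[\Sigma_4(N)\leqslant0.9\max(\Sigma_4(n),\Sigma_4(n'))+C.\]
So $\Sigma_4$ is bounded. We can then apply \eqref{eq:tv} to $(T-z)^{\otimes2}$ and $(\tilde T-z)^{\otimes2}$, which yields
\[|\Cov(X_{n+n'})-\Cov(X_n)-\Cov(X_{n'})|\leqslant C(n+n')^{1-\delta/2}.\]
Hence $\Cov(X_n)=\mathbf Dn+O(n^{1-\delta/2})$ for some $\mathbf D$. Since $\sup_{t\in[n,n+1]}|X_t-X_n|$ is $n^{o(1)}$ in every $L^q$, these estimates extend to real times. The fourth moment bound and the Borel--Cantelli lemma give the almost sure convergence.

\medskip
$\rhd$ \textbf{Proof of (ii).} It suffices to consider integer scaling parameters $N$. For $n\leqslant N$ and $N^{1/3}\leqslant n'\leqslant N$, the version of \eqref{eq:mom} for increments gives
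\[\|X_{n+n'}-X_n-\bar vn'\|_4\leqslant C\sqrt{n'}+CN^{1/6}\leqslant C\sqrt{n'}.\]
By Kolmogorov's criterion, the rescaled linear interpolations of $X_t-\bar vt$ along the multiples of $\lceil N^{1/3}\rceil$ are tight. Before rescaling, the interpolation error is $N^{1/3+o(1)}$ in $L^2$, uniformly on $[0,N]$. So the processes in (ii) are tight.

Let $B$ be a limit point and $t\in(0,1)$. Apply Proposition \ref{prop:dec} with $n=\lfloor Nt\rfloor$, noting that $\ell$ steps contribute $o(\sqrt N)$. It shows that $(B_{t+h}-B_t)_{h\leqslant1-t}$ is independent of $(B_h)_{h\leqslant t}$ and has the law of $(B_h)_{h\leqslant1-t}$. Thus $B$ is a continuous L\'evy process, that is, a Brownian motion with drift. By (i) and uniform integrability, $B_1$ is centered with covariance $\mathbf D$.

\medskip
$\rhd$ \textbf{Proof of (iii).} Suppose that $\mathbf e\cdot\mathbf D\mathbf e=0$ for a unit vector $\mathbf e$. Then $\Sigma(n):=n^{-1/2}\|\mathbf e\cdot(X_n-\mathbf m_n)\|_2$ tends to $0$. The reversed form of \eqref{eq:mom}, with $n'=n$, $N=2n$ and $z=\mathbf m_{2n}$, gives
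\[\Sigma(n)\leqslant(1+Cn^{-\delta})\Sigma(2n)+Cn^{2\gamma-1/2}.\]
Iterating, we find
\begin{equation}\label{eq:rigid}
\|\mathbf e\cdot(X_n-\mathbf m_n)\|_2\leqslant Cn^{2\gamma}.
\end{equation}
As $\mathbf D$ does not depend on $\gamma$, we may assume that $2\gamma<\eps/4$.

Set $y=n^{\eps/4-1}\mathbf e$ and apply Lemma \ref{lem:cost} with $N=n$ and
\[G_i=\sum_j\tau_{-jy}Z_{j,i},\qquad U_i=\sum_j(\tau_{-iy}-\tau_{-jy})Z_{j,i}.\]
The family $(\tau_{-jy}Z_j)_j$ has the law of $(Z_j)_j$, so $X^0$ has the law of $X$. On the other hand, $G_i+U_i=\tau_{-iy}\sum_jZ_{j,i}$, so $X_i^1=X_i+iy$ by induction. By Proposition \ref{prop:split} (i),
\[\Lambda^2\leqslant3n\sum_r\lambda_r^2\min(1,|r||y|)^2+n|y|^2\leqslant Cn|y|^{1+\eps}\leqslant Cn^{-\eps/2}.\]
Therefore the total variation distance between the laws of $X_n$ and $X_n+n^{\eps/4}\mathbf e$ tends to $0$. By \eqref{eq:rigid} and Chebyshev's inequality, it tends to $1$. This contradiction ends the proof of Theorem \ref{thm:main}. \qed

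\appendix

\section{Proof of Proposition \ref{prop:split}}\label{app:split}

$\rhd$ \textbf{The case $\kappa>0$.} Take $Y_j=0$, and let $Z_j$ be the part of \eqref{eq:MA} coming from $s\in[j,j+1]$. Since $|e^{ik\cdot y}-1|\leqslant2(1+|k|)\min(1,|y|)$, item (i) holds with
\begin{equation}\label{eq:lambda}
\lambda_r^2=C\int_{r-1}^{r+1}\int(1+|k|)^{d+10}|a(t,k)|^2\,\sigma(dk)\,dt.
\end{equation}
Item (iii) holds with $K\equiv I$ and $m=1$, by shifting $w$ by $(2\kappa)^{-1/2}\int_0^\cdot b$.

\medskip
$\rhd$ \textbf{The case $\kappa=0$.} Let $\phi(t)=c_1t^{m-1}e^{-t}\one_{t>0}$. Then $|\hat\phi|^2$ is proportional to $(1+\omega^2)^{-m}$, and we choose $c_1>0$ so small that $F\geqslant4|\hat\phi|^2\Pi$ on $\R\times\cO$. Define a kernel $a'$ by
\[\hat a'=(F-|\hat\phi|^2\Pi\one_\cO)^{1/2}.\]
In law, $V$ is the sum of two independent moving averages $V^0$ and $V^1$, with kernels $\phi\Pi\one_\cO$ and $a'$.

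Let us check that $a'$ satisfies $\Hp$. The map $A\mapsto(AA^*)^{1/2}$ is $\sqrt2$-Lipschitz for the Hilbert--Schmidt norm \cite{AY}. The function $(x,g)\mapsto\sqrt{x^2-g^2}$ is Lipschitz on $\{x\geqslant2g\geqslant0\}$, and so has a Lipschitz extension to $\R^2$. Lipschitz functions of Hermitian matrices are Lipschitz for the Hilbert--Schmidt norm. Applying this to $F^{1/2}$ on the range of $\Pi(k)$, we obtain
\[|\hat a'(\omega,k)-\hat a'(\omega',k)|\leqslant C|\hat a(\omega,k)-\hat a(\omega',k)|+C\one_\cO(k)|\hat\phi(\omega)-\hat\phi(\omega')|.\]
We also have $|\hat a'|\leqslant|\hat a|$. The claim now follows from Plancherel's theorem and from the identity, valid for $0<\eps<1$,
\[\int|t|^{1+\eps}|f(t)|^2dt=c_\eps\iint\frac{|\hat f(\omega)-\hat f(\omega')|^2}{|\omega-\omega'|^{2+\eps}}\,d\omega\,d\omega'.\]

Next, the convolution by $\phi$ has a local inverse:
\begin{equation}\label{eq:inverse}
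\phi*(\partial_t+1)^m\psi=c_1(m-1)!\,\psi,\qquad\psi\in\mathcal C_c^\infty(\R).
\end{equation}
Let $\mathcal E_j\subset L^2([j,j+1])$ be the closure of $\{(\partial_t+1)^m\psi:\psi\in\mathcal C_c^\infty((j,j+1))\}$. Split the white noise of $V^0$ on $[j,j+1]$ into its projections, in the time variable, on $\mathcal E_j$ and on the orthogonal complement. Let $Y_j$ be the field generated by the first projection. By \eqref{eq:inverse}, $\phi(t-\cdot)$ is orthogonal to $\mathcal E_j$ for $t\notin[j,j+1]$, which gives (ii). Let $Z_j$ be the field generated by the second projection and by the noise of $V^1$ on $[j,j+1]$. Projections decrease variances, so (i) holds with \eqref{eq:lambda}, where $|a|^2$ is replaced by $|a'|^2+\phi^2\one_\cO$.

Finally, let $\Gamma_0=\int_\cO\Pi\,d\sigma$ and $K(x)=\int_\cO e^{ik\cdot x}\Pi(k)\,\sigma(dk)\,\Gamma_0^{-1}$. By \eqref{eq:inverse}, adding $K(x-\xi_t)b_t$ to $Y_0$ amounts to shifting the white noise of $V^0$ by
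\[\frac1{c_1(m-1)!}\,(\partial_s+1)^m\big(e^{-ik\cdot\xi_s}\,\Gamma_0^{-1}b_s\big)\,\one_\cO(k).\]
As a function of $s$, this shift has real and imaginary parts in $\mathcal E_0$. Since $\cO$ is bounded, its $L^2$ norm obeys the bound in (iii). \qed

\section{Proof of Proposition \ref{prop:kernel}}\label{app:kernel}

Let $\chi$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[3/4,\infty)$. Set $\chi_h(t)=\chi(t/h)$ for $h\in(0,1)$.

\medskip
$\rhd$ \textbf{Proof of (i).} Let $\varrho=1+\|v\|+\|\zeta\|$ and $x^*=\sup_{t\leqslant1}|x_t|$. By \eqref{eq:onestep}, $x^*\leqslant\varrho L(x^*)$. So $x^*\leqslant C\varrho^2$ and $L(x^*)\leqslant C\varrho^{1/4}$. For later use, we note that
\begin{equation}\label{eq:along}
\int_0^h|\nabla^p(v+Y_0)(t,x_t)|\,dt\leqslant C\sqrt h\,\varrho^{5/4},\qquad0\leqslant p\leqslant3,\quad h\leqslant1.
\end{equation}

$\rhd$ \textbf{Proof of (ii).} By the implicit function theorem, $\Phi$ is twice continuously Fr\'echet differentiable in $(v,\zeta)$. Let $\mathcal J_t$ be the Jacobian matrix of the flow along $x$. By \eqref{eq:along} and Gronwall's lemma, $\mathcal J_t$, $\mathcal J_t^{-1}$ and the first two derivatives of $\Phi$ are bounded by $Ce^{C\varrho^{5/4}}$.

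Let $D$ be the derivative along the Cameron--Martin space $\mathcal H$ of $\zeta$, and let $\mathcal M=D\Phi\,D\Phi^*$ be the Malliavin matrix. For $z\in\R^d$, the direction $K(x)\chi_h'(t)z$ corresponds to an element of $\mathcal H$ of norm at most $Ch^{-m-1}|z|$. The derivative of $\Phi$ in this direction is
\[\mathcal J_1\Big(\int_0^h\mathcal J_t^{-1}K(x_t)\chi_h'(t)\,dt\Big)z.\]
Take $h=c\varrho^{-3}$ with $c$ small. By \eqref{eq:along}, the matrix in parentheses is within $1/2$ of the identity in operator norm. Here we use that $K\equiv I$ if $\kappa>0$, and that $|x_t|\leqslant C\sqrt h\varrho^{5/4}$ on $[0,h]$ if $\kappa=0$. So $D\Phi$ has a right inverse of norm at most $Ce^{C\varrho^{5/4}}$, and $\mathcal M^{-1}$ obeys a bound of the same form.

Now evaluate everything at $(v+\theta u,\zeta)$, and set
\[\Phi_\theta=\Phi(v+\theta u,\zeta)+\theta y,\qquad\mathbf h=D\Phi^*\mathcal M^{-1}\partial_\theta\Phi_\theta\in\mathcal H.\]
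A bounded bilinear form $B$ on the Banach space of $\zeta$ is Hilbert--Schmidt on $\mathcal H$. Indeed, its squared Hilbert--Schmidt norm is $\E B(\zeta,\zeta')^2\leqslant C\|B\|^2$, where $\zeta'$ is an independent copy of $\zeta$. Consequently,
\[\|\mathbf h\|_{\mathcal H}+\|D\mathbf h\|_{\mathcal H\otimes\mathcal H}\leqslant Ce^{C\varrho^{5/4}}(\|u\|+|y|).\]
By Fernique's theorem, the right-hand side has $L^q$ norm at most $C_q\Psi(\|v\|+\|u\|)(\|u\|+|y|)$. The divergence $D^*$ is bounded from $\mathbb D^{1,q}(\mathcal H)$ to $L^q$ for $1<q<\infty$ (Meyer's inequality, \cite[Section 1.5]{Nua}). So the centered variable $D^*\mathbf h$ satisfies the same bound. Since $D\Phi\,\mathbf h=\partial_\theta\Phi_\theta$, we have for $g\in\mathcal C_b^1$
\[\frac d{d\theta}\E g(\Phi_\theta)=\E\langle D(g\circ\Phi_\theta),\mathbf h\rangle_{\mathcal H}=\E[g(\Phi_\theta)D^*\mathbf h].\]
For $u=0$, this shows that the distributional derivatives of $P_v$ are finite measures, so that $P_v$ has a density. In general, set $S_\theta(z)=\E[D^*\mathbf h\,|\,\Phi_\theta=z]$. Then $p_\theta=p_0+\int_0^\theta S_{\theta'}p_{\theta'}d\theta'$ in $L^1(\R^d)$, which provides the required version. The last assertion follows from $\partial_\theta\sqrt{p_\theta}=\frac12S_\theta\sqrt{p_\theta}$.

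\medskip
$\rhd$ \textbf{Proof of (iii).} Here constants depend on $M$ and $\vartheta$. We enlarge $M$ so that $\PP(\|\zeta\|\leqslant M)\geqslant1/2$. By (i), there is a radius $r$ such that $A'=A\cap\{|x|\leqslant r\}$ satisfies $P_v(A')\geqslant\vartheta/2$. By (ii) with $u=0$, $P_v(A'+y)\geqslant\vartheta/4$ for $|y|\leqslant c$. Integrating in $y$ shows that $A'$ has Lebesgue measure at least $c'>0$.

Fix $\zeta$ with $\|\zeta\|\leqslant M$. As in (i), there is a constant $r'$ such that the backward flow of \eqref{eq:onestep}, with $v'$ in place of $v$, keeps the ball of radius $r$ inside the ball of radius $r'-1$. For $|z|\leqslant r'$, set
\[f_z(t,x)=K(x-\chi_h(t)z)\,\chi_h'(t)z,\]
and let $x^z$ solve \eqref{eq:onestep} with $v'+f_z$ in place of $v$. The difference $e_t=x_t^z-\chi_h(t)z$ satisfies
\[e_t=\int_0^t(v'+Y_0)(s,x_s^z)\,ds+\int_0^t(K(e_s)-I)\chi_h'(s)z\,ds+\sqrt{2\kappa}\,w_t.\]
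Recall that $\kappa=0$ or $K\equiv I$. In both cases, Gronwall's lemma gives $|x_h^z-z|\leqslant M+1$ for all $|z|\leqslant r'$, provided that $h$ is small in terms of $M$ and $r'$. We may increase $r'$ by $M$ before choosing $h$. By Brouwer's theorem, the points $x_h^z$ then cover every position at time $h$ from which the uncontrolled flow reaches the ball of radius $r$ at time $1$. Since $f_z=0$ after time $h$, the image of the map $z\mapsto\Phi(v'+f_z,\zeta)$ contains $A'$.

This map is Lipschitz on $\{|z|\leqslant r'\}$, with a constant depending only on $M$, $r'$ and $h$. So the preimage of $A'$ has Lebesgue measure at least $c''>0$. By Fubini's theorem, there is a deterministic $z$ with $|z|\leqslant r'$ and $\PP(\Phi(v'+f_z,\zeta)\in A)\geqslant c$. By Proposition \ref{prop:split} (iii), $f_z$ is a Cameron--Martin shift of bounded norm. The Cameron--Martin formula and the Cauchy--Schwarz inequality bound this probability by $CP_{v'}(A)^{1/2}$, which proves (iii). \qed

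\end{document}
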